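\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that $1$-perfectly orientable co-bipartite graphs\\ are circular arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartinger and Milani\v c proved that three properties of a co-bipartite graph are equivalent: being $1$-perfectly orientable, having an orientation in which all induced $4$-cycles are cyclic, and being a circular arc graph. Their proof rests on a theorem of Hell and Huang. We give a short self-contained proof, which also yields that theorem. An orientation of the graph determines two digraphs. We show that a recoloring rule, adapted from one of Takaoka, can be used to make both of them acyclic. Two topological orders then give the endpoints of the circular arcs.
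\end{abstract}

\noindent\textbf{Keywords:} $1$-perfectly orientable graph, co-bipartite graph, circular arc graph, alternating cycle\\
\noindent\textbf{MSC (2020):} 05C20, 05C62, 05C75

\section{Introduction}

An orientation of a graph is {\it $1$-perfect} if the out-neighbors of each vertex are pairwise adjacent, and a graph with such an orientation is {\it $1$-perfectly orientable}. These graphs go back to Skrien~\cite{Skrien}, and their name is due to Kammer and Tholey~\cite{KT}. They include the chordal graphs and the circular arc graphs; see~\cite{BHP}. Hartinger and Milani\v c~\cite{HM} showed that every $1$-perfectly orientable co-bipartite graph is a circular arc graph, and that it is enough to assume an orientation in which all induced $4$-cycles are cyclic. This characterization, the one singled out in the abstract of~\cite{HM}, is the subject of the present paper.

The proof in~\cite{HM} is a reduction to the following theorem of Hell and Huang~\cite{HH}, which carries all of the difficulty. A graph partitioned into two cliques is a circular arc graph if and only if the edges between the cliques can be $2$-colored so that no induced $4$-cycle has two such edges of the same color. Equivalent statements were obtained for Ferrers dimension two by Cogis~\cite{Cogis} and by Doignon, Ducamp, and Falmagne~\cite{DDF}, and for threshold covers of split graphs by Ibaraki and Peled~\cite{IP}.

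Several proofs are known. Hell and Huang use their lexicographic method, which colors each component of an auxiliary graph starting from its first member. Francis and Jacob~\cite{FJ} apply the same method to threshold covers, with a shorter argument for split graphs. Bok et al.~\cite{BBHJR} construct a suitable vertex ordering by processing the strong components of a digraph on pairs of vertices, and they analyze the circuits that may arise along the way.

The argument closest to ours is that of Takaoka~\cite{Takaoka}, who solves a more general problem on covers by two chain graphs. He colors only the edges that lie in a conflict (in our setting, in an induced $4$-cycle), and he swaps the colors of a set of edges determined by a non-edge. A case analysis shows that a swap creates none of his forbidden four-vertex configurations. Further arguments then deal with the uncolored edges and complete the two color classes to chain graphs.

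Our recoloring rule is Takaoka's swap, applied to a coloring of {\it all} edges between the cliques. What we add is a simpler way to analyze it. The proof has three steps:
\begin{itemize}
\item We show that the rule creates no chordless alternating cycle, of any length (Lemma~\ref{lem:pivot}). This is the only fact about the rule that needs an argument, and it comes down to computing four entries of a matrix.
\item We deduce that an extremal coloring has no alternating cycle at all (Lemma~\ref{lem:acyclic}).
\item We read off the circular arcs from two topological orders (Theorem~\ref{thm:main}).
\end{itemize}
No components of an auxiliary graph are needed, and edges that lie in no induced $4$-cycle require no separate treatment. The only outside fact used is that an acyclic digraph has a topological order.

The last step is standard. It combines the alternating cycle criterion for completion to a chain graph (see~\cite{Takaoka}) with the classical link between co-bipartite circular arc graphs and pairs of linear orders~\cite{TM,Spinrad}. The overall plan, repairing a locally consistent choice until it is acyclic, follows Ghouila-Houri's treatment of comparability graphs~\cite{GH}.

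Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:pivot} introduces the recoloring rule and proves the two lemmas, and Section~\ref{sec:main} derives the characterization.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A graph is {\it co-bipartite} if its vertex set is the union of two disjoint cliques, and {\it circular arc} if it is the intersection graph of a family of closed arcs of a circle. A cycle of an oriented graph is {\it cyclic} if each of its vertices has exactly one out-neighbor on it.

A {\it chord} of a directed cycle $C$ in a digraph is an arc of the digraph that joins two vertices of $C$ and does not belong to $C$. A chord $u\to v$ and the part of $C$ from $v$ to $u$ form a shorter directed cycle. Hence a shortest directed cycle is chordless.

Let $G$ be a graph whose vertex set is partitioned into cliques $X$ and $Y$. A {\it signing} of $G$ is a map $s\colon X\times Y\to\{+,-,0\}$ such that $s(x,y)=0$ exactly when $x$ and $y$ are non-adjacent. For each sign $\varepsilon\in\{+,-\}$, let $D_\varepsilon(s)$ be the digraph on $X\cup Y$ with the following arcs, for $x\in X$ and $y\in Y$:
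\[
x\to y \quad\text{if } s(x,y)=\varepsilon,
\qquad\qquad
y\to x \quad\text{if } s(x,y)=0.
\]
A {\it cycle of $s$} is a directed cycle of $D_+(s)$ or of $D_-(s)$, taken together with the corresponding sign. These are the alternating cycles mentioned in the introduction. Their lengths are even and at least $4$. We call $s$ {\it good} if it has no cycle of length $4$, that is, if for all $x,x'\in X$ and $y,y'\in Y$,
\begin{equation}\label{eq:good}
s(x,y)=s(x',y')\neq 0
\quad\Longrightarrow\quad
s(x,y') \text{ and } s(x',y) \text{ are not both } 0.
\tag{$*$}
\end{equation}

\section{An operation on good signings}\label{sec:pivot}

In this section we turn a good signing into one without cycles. Let $s$ be a good signing of $G$, and let $p\in X$ and $q\in Y$ satisfy $s(p,q)=0$. The {\it pivot of $s$ at $(p,q)$} is the map $t$ given by
\[
t(x,y)=
\begin{cases}
s(x,q), & \text{if } s(x,q)=s(p,y)\neq 0;\\
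s(x,y), & \text{otherwise.}
\end{cases}
\]
In the first case, \eqref{eq:good} and $s(p,q)=0$ give $s(x,y)\neq 0$. So $t$ has the same zeros as $s$, and it is again a signing of $G$.

\begin{lemma}\label{lem:pivot}
Let $t$ be the pivot of a good signing $s$ at $(p,q)$, and let $\varepsilon\in\{+,-\}$. Every chordless directed cycle of $D_\varepsilon(t)$ is a directed cycle of $D_\varepsilon(s)$.
\end{lemma}

\begin{proof}
By symmetry, let $\varepsilon=+$. Suppose that a chordless directed cycle of $D_+(t)$ has an arc that is not in $D_+(s)$. This arc is $x\to y$ for some $x\in X$ and $y\in Y$ with
\[
s(x,y)=-\qquad\text{and}\qquad s(x,q)=s(p,y)=+.
\]
Let $y'\to x\to y\to x'\to z$ be consecutive vertices of the cycle, where $z=y'$ if its length is $4$. Thus $s(x,y')=s(x',y)=0$ and $t(x',z)=+$. We determine the four entries of $s$ numbered in the table.
\[
\begin{array}{c|llll}
 & q & y' & y & z\\ \hline
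p & 0 & & + & +^{(4)}\\
x & + & 0 & - & \\
x' & -^{(2)} & +^{(1)} & 0 & +^{(3)}
\end{array}
\]
\begin{enumerate}
\item[(1)] $s(x',y')=+$. This entry is not $0$, since $y'\to x'$ would be a chord. It is not $-$, by \eqref{eq:good} applied to $(x,y)$ and $(x',y')$.
\item[(2)] $s(x',q)=-$. This entry is not $0$, by \eqref{eq:good} applied to $(x,q)$ and $(x',y')$. It is not $+$, by \eqref{eq:good} applied to $(x',q)$ and $(p,y)$.
\item[(3)] $s(x',z)=+$. Indeed, $t(x',z)=+$ differs from $s(x',q)$, so the first case in the definition of $t$ does not apply to $(x',z)$.
\item[(4)] $s(p,z)=+$. This entry is not $-$, since the first case would then apply to $(x',z)$. It is not $0$, by \eqref{eq:good} applied to $(p,y)$ and $(x',z)$.
\end{enumerate}
Now $s(x,q)=s(p,z)=+$, so $t(x,z)=+$. As $z\neq y$, the arc $x\to z$ is a chord, a contradiction.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $G$ has a good signing, then it has a signing without cycles.
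\end{lemma}

\begin{proof}
Write $c_k(s)$ for the number of cycles of $s$ of length $k$. Among all signings of $G$, choose $s$ so that $(c_4(s),c_6(s),\ldots)$ is lexicographically smallest. By hypothesis $c_4(s)=0$, so $s$ is good.

Suppose that $s$ has a cycle. Let $C$ be a shortest one, of length $\ell\ge 6$, say in $D_+(s)$. Take five consecutive vertices $q\to p\to y\to x\to z$ of $C$ with $p,x\in X$, and let $t$ be the pivot of $s$ at $(p,q)$. Since $C$ is chordless, $D_+(s)$ has no arc in either direction between $x$ and $q$, or between $p$ and $z$. This means that $s(x,q)=s(p,z)=-$. Therefore $t(x,z)=-$, and $C$ is not a directed cycle of $D_+(t)$.

A shortest cycle of $t$ is chordless, so by Lemma~\ref{lem:pivot} it is a cycle of $s$. Hence $t$ has no cycle of length less than $\ell$. Every cycle of $t$ of length $\ell$ is then a shortest one, and so it is a cycle of $s$ other than $C$. Thus $c_k(t)=0$ for $k<\ell$ and $c_\ell(t)<c_\ell(s)$, contrary to the choice of $s$.
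\end{proof}

\section{$1$-perfectly orientable co-bipartite graphs}\label{sec:main}

We can now prove the characterization. The easy implications $3\Rightarrow 1$ and $1\Rightarrow 2$, and the passage from an orientation to a signing, are known~\cite{Skrien,HM}; their proofs are included for completeness.

\begin{theorem}[Hartinger and Milani\v c~\cite{HM}]\label{thm:main}
Let $G$ be a co-bipartite graph. The following statements are equivalent:
\begin{enumerate}
\item $G$ has a $1$-perfect orientation.
\item Some orientation of $G$ makes all induced $4$-cycles cyclic.
\item $G$ is a circular arc graph.
\end{enumerate}
\end{theorem}

\begin{proof}
$3\Rightarrow 1$. Let $A_v$ be the circular arc representing $v$, and let $a_v$ be the point at which it starts when traversed counterclockwise. If $A_u$ and $A_v$ meet, then moving clockwise from a common point shows that $a_u\in A_v$ or $a_v\in A_u$. We can therefore orient $G$ so that $u\to v$ implies $a_u\in A_v$. The circular arcs of all out-neighbors of $u$ then contain $a_u$, so these vertices form a clique.

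\medskip\noindent
$1\Rightarrow 2$. In a $1$-perfect orientation, each vertex of an induced $4$-cycle has at most one out-neighbor on the cycle. The cycle has four edges, so each of its vertices has exactly one.

\medskip\noindent
$2\Rightarrow 3$. Partition $V(G)$ into cliques $X$ and $Y$, and fix an orientation as in statement~2. Give an edge between the cliques the sign $+$ if it is directed from $X$ to $Y$, and the sign $-$ otherwise. If $xy$ and $x'y'$ are such edges while $xy'$ and $x'y$ are non-edges, then $x,y,y',x'$ form an induced $4$-cycle. This cycle is cyclic, so $xy$ and $x'y'$ have opposite signs. Hence the signing is good, and Lemma~\ref{lem:acyclic} provides a signing $s$ for which $D_+(s)$ and $D_-(s)$ are acyclic.

Using topological orders, choose maps $f,g\colon V(G)\to(0,\pi)$ such that $f$ strictly increases along the arcs of $D_+(s)$ and $g$ strictly increases along the arcs of $D_-(s)$. Let $x\in X$ and $y\in Y$. If they are adjacent, then $f(x)<f(y)$ or $g(x)<g(y)$, according to the sign of $xy$. If they are not, then $f(y)<f(x)$ and $g(y)<g(x)$.

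On the circle $\mathbb{R}/2\pi\mathbb{Z}$, set
\[
A_x=[\,f(x),\ 2\pi-g(x)\,]\quad (x\in X),
\qquad\qquad
A_y=[\,-g(y),\ f(y)\,]\quad (y\in Y).
\]
All the $A_x$ contain $\pi$, and all the $A_y$ contain $0$. Moreover, $A_x$ meets $A_y$ in the upper half of the circle exactly when $f(x)\le f(y)$, and in the lower half exactly when $g(x)\le g(y)$. So they meet if and only if $x$ and $y$ are adjacent, and these circular arcs represent $G$.
\end{proof}

Good signings are precisely the $2$-colorings in the theorem of Hell and Huang. The proof above goes from a circular arc representation to a good signing and back, so it establishes that theorem as well.

\end{document}
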